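# The Numerical Terao Conjecture fails for every number of lines from fifteen on

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Numerical Terao Conjecture asks whether the freeness of a line arrangement is determined by its numbers of points of each multiplicity. Over $\mathbb C$ it was known to hold for $d\le 12$ and $d=14$ lines, and to fail for $d=13$ and $d=15$. We settle all remaining cases: it fails for every $d\ge16$. We also determine asymptotically the exponents $(d_1,d_2)$ of counterexamples: there are none if $d_2\ge 2d_1-5$, and there is one whenever $d_1\le d_2\le 2d_1-\sqrt{12d_1}$. Finally, we give counterexamples whose minimal syzygy degrees differ by an amount linear in $d$, and a counterexample over $\mathbb Q$. No proof uses a computer.

## 1. Introduction

Let $\mathcal A$ be an arrangement of $d\geq 2$ lines in $\mathbb P^2=\mathbb P^2_{\mathbb C}$. A *vertex* is a point on at least two of the lines, and $t_k$ is the number of vertices on exactly $k$ lines. The *weak combinatorics* of $\mathcal A$ is
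$$W(\mathcal A)=(d;t_2,t_3,\dots).$$
We write $\operatorname{mdr}(\mathcal A)$ for the minimal degree of a Jacobian syzygy.

The Numerical Terao Conjecture (NTC) states that $W(\mathcal A)$ determines whether $\mathcal A$ is free. A *counterexample* is a pair $(\mathcal A,\mathcal B)$ with $W(\mathcal A)=W(\mathcal B)$, where $\mathcal A$ is free and $\mathcal B$ is not. Its *exponents* are the exponents $d_1\le d_2$ of $\mathcal A$, so $d=d_1+d_2+1$.

### Previous results

Marchesi and Vallès [MV, Theorem 6.2] found a counterexample with 15 lines and exponents $(7,7)$. Kühne, Luber and Pokora [KLP] found counterexamples with 13 lines and exponents $(6,6)$. By a computer search in a database of matroids, they also showed that there is none with $d\le12$ or $d=14$. To my knowledge, no case $d\ge16$ has been decided in the literature. The case $d=14$ shows that failure for one value of $d$ need not pass to the next.

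Several recent papers treat neighbouring questions. The NTC for conic-line arrangements is studied in [N]. Terao's conjecture itself, which assumes isomorphic intersection lattices, is now known for $d\le18$ [AS1, MSS, AS3]. The pairs in [G] disprove a generalization of Terao's conjecture, but neither member of those pairs is free.

### New results

**Theorem A.** *A counterexample with $d$ lines exists if and only if $d=13$ or $d\ge15$.*

The existence statement is new for all $d\ge16$. Our proof of the known non-existence statement needs no enumeration.

**Theorem B.** *Let $1\le d_1\le d_2$ be integers.*

1. *If $d_2\ge 2d_1-5$, there is no counterexample with exponents $(d_1,d_2)$.*
2. *If $d_2\le 2d_1-\sqrt{12d_1}$, there is a counterexample with exponents $(d_1,d_2)$.*

*In particular, the ratios $d_2/d_1$ of counterexamples are exactly the rational numbers in $[1,2)$.*

The constant 5 cannot be replaced by 6, since the exponents $(6,6)$ and $(7,8)$ occur. We do not decide all pairs in the strip between (1) and (2).

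**Theorem C.** *For every $g\ge1$ there are arrangements $\mathcal B_0,\dots,\mathcal B_g$ of $18g+3$ lines with the same weak combinatorics, such that $\mathcal B_0$ is free, the others are not, and $\operatorname{mdr}(\mathcal B_j)=9g+1-j$.*

**Theorem D.** *There is a counterexample with weak combinatorics $(17;23,10,8,2,1)$ in which all lines are defined over $\mathbb Q$. Hence the NTC fails over every field of characteristic zero.*

### Sources of the methods

Theorem B(1) adapts known arguments with the inflection curve of a foliation [Per]. Monteiro, Sá Earp and Silva [MSS, §3] prove $3\operatorname{mdr}\ge d+2$ for a non-free arrangement with reduced characteristic polynomial $(t-d_1)(t-d_2)$, provided each line has at most $d_2+1$ vertices. Anghel and Stan [AS2] observed that the residual inflection curve lies in the square of the ideal of the zeros of a minimal syzygy.

The hypothesis of [MSS] is not visible in the weak combinatorics, and it fails for our non-free arrangement of 16 lines. We therefore prove a version with a hypothesis on multiplicities only.

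The main contribution of this paper is the constructions in Sections 4–7. Those in Sections 5 and 6 build on the idea of [MV] of deleting lines from full monomial arrangements.

## 2. Preliminaries

### Counting

Put
$$b(\mathcal A)=\sum_k(k-1)t_k-(d-1),\qquad \chi_{\mathcal A}(t)=t^2-(d-1)t+b(\mathcal A).$$
Counting pairs of lines gives $\sum_k\binom k2t_k=\binom d2$. Hence
$$b(\mathcal A)=\binom{d-1}2-\sum_{k\ge3}\binom{k-1}2t_k. \tag{1}$$
These two identities determine $t_3$ and $t_2$ from the remaining data, which proves the following.

**Lemma 2.1.** *Two arrangements with the same $d$, the same $b$, and the same $t_k$ for all $k\ge4$ have the same weak combinatorics.*

For $H\in\mathcal A$, let $v_H$ be the number of vertices on $H$. Deleting $H$ lowers $\sum(k-1)t_k$ by $v_H$, so
$$b(\mathcal A\setminus H)=b(\mathcal A)-(v_H-1),\qquad \chi_{\mathcal A\setminus H}(t)=\chi_{\mathcal A}(t)+t-(v_H-1). \tag{2}$$
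In particular, suppose an arrangement contains the line at infinity. Then adding an affine line raises $b$ by the number of affine points in which it meets the previous lines.

### Derivations

Let $S=\mathbb C[x,y,z]$, let $\alpha_H$ be an equation of $H$, and let $f=\prod_{H\in\mathcal A}\alpha_H$. We identify a derivation of $S$ with its vector of coefficients, and grade by the degree of the coefficients. With $E=(x,y,z)$ the Euler derivation,
$$D(\mathcal A)=\{\theta:\theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\mathcal A\}=SE\oplus D_0(\mathcal A),$$
where $D_0(\mathcal A)=\{\theta:\theta(f)=0\}$. The arrangement is *free with exponents* $(d_1,d_2)$ if $D_0(\mathcal A)\cong S(-d_1)\oplus S(-d_2)$.

The number $\operatorname{mdr}(\mathcal A)$ is the least degree of a homogeneous element of $D(\mathcal A)\setminus SE$. Since $\alpha_HD(\mathcal A\setminus H)\subset D(\mathcal A)\subset D(\mathcal A\setminus H)$,
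$$\operatorname{mdr}(\mathcal A\setminus H)\le \operatorname{mdr}(\mathcal A)\le \operatorname{mdr}(\mathcal A\setminus H)+1. \tag{3}$$

We use three known facts.

* **(F1)** The determinant of any three elements of $D(\mathcal A)$ is divisible by $f$ [OT, Chapter 4].
* **(F2)** The sheaf $\mathcal F$ associated with $D_0(\mathcal A)$ is a rank two vector bundle on $\mathbb P^2$ with $c_1=1-d$, $c_2=b(\mathcal A)$ and $H^0(\mathcal F(k))=D_0(\mathcal A)_k$ ([MS]; see also [MSS, §2.1]). In particular, a free arrangement has $\chi_{\mathcal A}=(t-d_1)(t-d_2)$.
* **(F3)** If $\chi_{\mathcal A}(v_H-1)=0$ for some $H\in\mathcal A$, then $\mathcal A$ is free [Abe, Theorem 1.1].

The next lemma is also well known.

**Lemma 2.2.** *Let $r=\operatorname{mdr}(\mathcal A)$ and $0\ne\theta\in D_0(\mathcal A)_r$.*

1. *If $\mathcal A$ is not free, then $\theta$ has a zero as a section of $\mathcal F(r)$.*
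2. *If $\chi_{\mathcal A}=(t-d_1)(t-d_2)$ with integers $d_1\le d_2$, then $r\le d_1$, with equality if and only if $\mathcal A$ is free.*

*Proof.* By minimality of $r$, the zero scheme of $\theta$ is finite. Its length is $c_2(\mathcal F(r))=\chi_{\mathcal A}(r)$, so $\chi_{\mathcal A}(r)\ge0$. If the zero scheme is empty, then $\mathcal F$ is an extension of line bundles on $\mathbb P^2$ and splits, so $\mathcal A$ is free. This proves (1). It also shows that $r=d_1$ implies freeness, and the converse is clear.

Suppose $r>d_1$. The bundle $\mathcal F(d_1)$ has the Chern classes of $\mathcal O\oplus\mathcal O(d_1-d_2)$, so its Euler characteristic is positive. It has no sections, so $H^2(\mathcal F(d_1))\neq0$. By Serre duality, $H^0(\mathcal F(d_2-3))\ne0$. Thus $d_1<r<d_2$, contradicting $\chi_{\mathcal A}(r)\ge0$. ∎

## 3. Where the conjecture holds

**Proposition 3.1.** *Let $\mathcal B$ be a non-free arrangement of $d$ lines with maximal multiplicity $m$, and let $r=\operatorname{mdr}(\mathcal B)$. If $r<d-m$, then $3r\ge d+2$.*

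*Proof.* Write $D=D(\mathcal B)$. For derivations $\eta,\theta$, let $\nabla_\eta\theta$ be obtained by applying $\eta$ to the coefficients of $\theta$. This operation is $S$-linear in $\eta$. For a linear form $\alpha$ we have $(\nabla_\eta\theta)(\alpha)=\eta(\theta(\alpha))$, so $\nabla_\eta\theta\in D$ whenever $\eta,\theta\in D$.

Choose $0\ne\theta\in D_0(\mathcal B)_r$ and put
$$\Phi=\det(E,\theta,\nabla_\theta\theta)\in S_{3r}.$$

*Step 1: $\Phi\ne0$.* Write the cross product $E\times\theta\neq 0$ as $g\omega$, where the entries of $\omega$ have no common factor. Their common zero set $\Sigma\subset\mathbb P^2$ is finite. For $q\notin\Sigma$, let $\ell_q$ be the line with coefficient vector $\omega(q)$. It passes through $q$.

Suppose $\Phi=0$. Take $q$ with $g(q)\omega(q)\ne0$, and let $\gamma$ be the local solution in $\mathbb C^3$ of $\gamma'=\theta(\gamma)$ with $\gamma(0)=q$. Its Wronskian $\det(\gamma,\gamma',\gamma'')=\Phi(\gamma)$ vanishes. So $\gamma$ projects to a non-constant arc of a line, and this line equals $\ell_{q'}$ for all $q'$ on the arc near $q$. By analytic continuation, $\ell_{q'}=\ell_q$ for all $q'\in\ell_q\setminus\Sigma$.

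Two distinct lines obtained in this way can therefore meet only in $\Sigma$. These lines cover a dense open set, so infinitely many of them pass through one point $p\in\Sigma$. Choose coordinates with $p=(0:0:1)$.

The third entry $x\theta(y)-y\theta(x)$ of $E\times\theta$ now vanishes on infinitely many lines, so it is zero. Hence $\theta=hE+u\,\partial_z$, with $u\ne0$ of degree $r$. As $u\,\partial_z\in D$, every $\alpha_H$ with $H\in\mathcal B$ and $p\notin H$ divides $u$. This gives $r\ge d-m$, a contradiction.

*Step 2.* By Lemma 2.2(1), $\theta$ vanishes as a section at a point represented by some $q\in\mathbb C^3\setminus\{0\}$. Let $\mathfrak m\subset S$ be the maximal ideal of $q$. The fibre of the bundle there is $D_0/\mathfrak mD_0$, so $\theta=\sum_i a_i\eta_i$ with $a_i\in\mathfrak m$ and $\eta_i\in D$. By (F1),
$$\Phi=\sum_{i,j}a_ia_j\det(E,\eta_i,\nabla_{\eta_j}\theta)\in f\,\mathfrak m^2 .$$
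Thus $\Phi/f$ is a nonzero polynomial of degree $3r-d$ that vanishes to order at least two at $q$. Hence $3r-d\ge2$. ∎

**Proof of Theorem B(1).** Let $(\mathcal A,\mathcal B)$ be a counterexample. Both arrangements have the same maximal multiplicity $m$ and the same polynomial $\chi=(t-d_1)(t-d_2)$.

Choose coordinates in which $p=(0:0:1)$ is an $m$-fold point of $\mathcal A$. Then $\bigl(\prod_{H\not\ni p}\alpha_H\bigr)\partial_z\in D(\mathcal A)\setminus SE$, so $d_1\le d-m$. By Lemma 2.2(2),
$$r=\operatorname{mdr}(\mathcal B)\le d_1-1<d-m.$$
Proposition 3.1 gives $d_1+d_2+3\le 3r\le 3d_1-3$. That is, $d_2\le2d_1-6$. ∎

**Corollary 3.2.** *A counterexample has $d=13$ or $d\ge15$.*

*Proof.* From $d_1\le d_2\le2d_1-6$ we get $d_1\ge6$. If $d_1=6$, then $d_2=6$ and $d=13$. Otherwise $d\ge2d_1+1\ge15$. ∎

## 4. Sixteen lines

The case $d=16$ is not covered by the series in Section 5. We take two members of a one-parameter family through the icosahedral reflection arrangement and add a line to each. The construction was suggested by the one-parameter family of 15 lines in [ACKN], but uses no result from that paper.

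Let $\lambda\in\mathbb C^*$ and $\tau=\lambda^3$, and assume $\tau\ne\pm1$. Let $\mathcal P_\lambda$ consist of the three coordinate lines and three classes of four lines each, with independent signs:
$$\text{(I)}\ \ \lambda x\pm y\pm\lambda^2z=0,\qquad \text{(II)}\ \ \pm\lambda^2x+\lambda y\pm z=0,\qquad \text{(III)}\ \ \pm x\pm\lambda^2y+\lambda z=0 .$$
Let $L$ be the line $y=\lambda^2z$, and put $\mathcal Q_\lambda=\mathcal P_\lambda\cup\{L\}$. We use two parameter values:

* $\lambda=\mathrm i=\sqrt{-1}$, for which $\tau=-\mathrm i$;
* $\lambda=\varphi=(1+\sqrt5)/2$, for which $\tau=2+\sqrt5$.

**Proposition 4.1.** *Both $\mathcal Q_{\mathrm i}$ and $\mathcal Q_\varphi$ have weak combinatorics $(16;24,10,1,6)$. The first is free with exponents $(7,8)$, and the second is not free.*

*Proof.* *Vertices of $\mathcal P_\lambda$ on the coordinate lines.* The line $x=0$ carries six vertices:

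* the two coordinate points, which are double;
* the two points $y=\pm\lambda^2z$, each on two lines of class I, which are triple;
* the two points $z=\pm\lambda y$, each on two lines of class II and two of class III, which are quintuple.

These points are distinct because $\tau\neq\pm1$. The arrangement is invariant under cyclic permutation of the coordinates. So the coordinate lines together carry 3 double, 6 triple and 6 quintuple points. None of these lies on lines of all three classes.

*The other vertices of $\mathcal P_\lambda$.* Two lines of the same class meet on a coordinate line. So every other vertex is double or triple. The triple ones correspond to the choices of signs $\epsilon_{ab}=\pm1$ for which
$$\Delta=\det\begin{pmatrix}\lambda&\epsilon_{12}&\epsilon_{13}\lambda^2\\ \epsilon_{21}\lambda^2&\lambda&\epsilon_{23}\\ \epsilon_{31}&\epsilon_{32}\lambda^2&\lambda\end{pmatrix}$$
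vanishes. Let $\sigma=\epsilon_{12}\epsilon_{23}\epsilon_{31}$, and let $j$ be the number of negative products among $\epsilon_{12}\epsilon_{21}$, $\epsilon_{13}\epsilon_{31}$, $\epsilon_{23}\epsilon_{32}$. Then
$$\Delta=\sigma\bigl(1+(-1)^j\tau^2\bigr)+(2j-2)\tau .$$
For $j=0,1,2$ this equals $\sigma(\tau-\sigma)^2$, $\sigma(1-\tau^2)$ and $\sigma(\tau+\sigma)^2$ respectively, all nonzero.

For $j=3$ it equals $\sigma(1-\tau^2)+4\tau$. This is nonzero for $\tau=-\mathrm i$. For $\tau=2+\sqrt5$ it vanishes exactly when $\sigma=1$, which gives four choices of signs. Hence
$$(t_3,t_4,t_5)=(6,0,6)\ \text{ for }\mathcal P_{\mathrm i},\qquad (t_3,t_4,t_5)=(10,0,6)\ \text{ for }\mathcal P_\varphi,$$
and there are no points of higher multiplicity.

*Adding $L$.* The line $L$ passes through the double point $(1:0:0)$ and the triple point $(0:\lambda^2:1)$. These become a triple and a quadruple point. The remaining ten lines meet $L$ at the points $(\lambda s:\lambda^2:1)$ with the following values of $s$.

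| class | $s$ | for $\lambda=\mathrm i$ | for $\lambda=\varphi$ |
|---|---|---|---|
| I | $\pm2$ | $\pm2$ | $\pm2$ |
| II | $\pm1\pm\tau^{-1}$ | $\pm1\pm\mathrm i$ | $\pm(\sqrt5-1),\ \pm(3-\sqrt5)$ |
| III | $\pm1\pm\tau$ | $\pm1\pm\mathrm i$ | $\pm(\sqrt5+1),\ \pm(3+\sqrt5)$ |

For $\lambda=\mathrm i$, four further triple points appear, and $v_L=8$. For $\lambda=\varphi$, the ten values are distinct, and $v_L=12$. In both cases $(t_3,t_4,t_5)=(10,1,6)$, so $t_2=120-30-6-60=24$. By (1), $b=105-10-3-36=56$, and $\chi=(t-7)(t-8)$.

*Freeness.* In $\mathcal Q_{\mathrm i}$ we have $v_L-1=7$, so $\mathcal Q_{\mathrm i}$ is free by (F3).

For $\mathcal P_\varphi$, formula (1) gives $b=91-10-36=45$, so $\chi_{\mathcal P_\varphi}=(t-5)(t-9)$. The line $x=0$ has six vertices, so $\mathcal P_\varphi$ is free with exponents $(5,9)$ by (F3). By (3), $\operatorname{mdr}(\mathcal Q_\varphi)\le6<7$. Hence $\mathcal Q_\varphi$ is not free. ∎

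## 5. All other numbers of lines

Let $\zeta$ be a primitive $n$-th root of unity, and let $I,J,K\subset\mathbb Z/n$. Let $\mathcal T_n(I,J,K)$ consist of the three coordinate lines and the lines
$$x=\zeta^iz\ \ (i\notin I),\qquad y=\zeta^jz\ \ (j\notin J),\qquad x=\zeta^ky\ \ (k\notin K).$$
Put $a_1=n-|I|$, $a_2=n-|J|$, $a_3=n-|K|$, and
$$\nu(I,J,K)=\#\{(i,j)\in I\times J:\ i-j\in K\}.$$

**Lemma 5.1.** *Let $\mathcal T=\mathcal T_n(I,J,K)$, an arrangement of $d=a_1+a_2+a_3+3$ lines.*

1. *The points $(0:1:0)$, $(1:0:0)$, $(0:0:1)$ have multiplicities $a_1+2$, $a_2+2$, $a_3+2$. All other vertices are double or triple.*
2. *$\chi_{\mathcal T}(n+1)=\nu(I,J,K)$.*
3. *$\operatorname{mdr}(\mathcal T)\le n+1$, with equality if $d\ge2n+3$.*

*Proof.* Part (1) is clear.

(2) Put $s=a_1+a_2+a_3$, $c=a_1a_2+a_1a_3+a_2a_3$ and $\nu=\nu(I,J,K)$. Apart from the coordinate points, the triple points are the points $(\zeta^i:\zeta^j:1)$ with $i\notin I$, $j\notin J$ and $i-j\notin K$. By inclusion–exclusion, their number is
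$$T=n^2-n(|I|+|J|+|K|)+|I||J|+|I||K|+|J||K|-\nu=n^2-ns+c-\nu .$$
By formula (1),
$$b(\mathcal T)=\binom{s+2}2-\sum_{l=1}^3\binom{a_l+1}2-T=c+s+1-T=(n+1)(s+1-n)+\nu .$$
Since $d-1=s+2$, this is the claim.

(3) The derivation $\theta=(x^{n+1},y^{n+1},z^{n+1})$ lies in $D(\mathcal T)\setminus SE$, which gives the inequality. Now let $d\ge 2n+3$, and let $\eta\in D(\mathcal T)\setminus SE$ be homogeneous of degree $r$.

If $\det(E,\theta,\eta)\ne0$, then (F1) gives $r+n+2\ge d$, so $r\ge n+1$. Otherwise the nonzero vector $E\times\eta$ is proportional to
$$E\times\theta=\bigl(yz(z^n-y^n),\ zx(x^n-z^n),\ xy(y^n-x^n)\bigr).$$
These three entries have no common factor. So the factor of proportionality is a polynomial, and again $r\ge n+1$. ∎

**Proposition 5.2.** *Let $\varepsilon\in\{0,1\}$ and $n\ge4+2\varepsilon$. There is a counterexample with $d=2n+5+\varepsilon$ lines and exponents $(n+2,\,n+2+\varepsilon)$.*

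*Proof.* *The free arrangement.* Let $\mathcal A$ consist of the line at infinity and the affine lines
$$x=i\ \ (1\le i\le n),\qquad y=j\ \ (1\le j\le n-\varepsilon),\qquad x-y=k\ \ (-1-\varepsilon\le k\le2+\varepsilon),$$
where $i,j,k$ are integers. It has $2n+5+\varepsilon$ lines. Its affine vertices are double or triple, and its three vertices at infinity have multiplicities
$$5+2\varepsilon,\qquad n+1,\qquad n+1-\varepsilon. \tag{4}$$

The line $x-y=k$ meets the other affine lines where $x$ is an integer in $[1,n]\cup[1+k,\,n-\varepsilon+k]$. This gives $n-k$ points if $k\le0$, and $n-\varepsilon+k$ points if $k\ge1$. By (2),
$$b(\mathcal A)=\begin{cases}n^2+(4n+4)=(n+2)^2,&\varepsilon=0,\\ n(n-1)+(6n+6)=(n+2)(n+3),&\varepsilon=1.\end{cases}$$
So $\chi_{\mathcal A}=(t-n-2)(t-n-2-\varepsilon)$. The line $x-y=2+\varepsilon$ has $n+2$ affine vertices and one at infinity. Hence $\mathcal A$ is free by (F3).

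*The non-free arrangement.* Choose any $I,K\subset\mathbb Z/n$ with $|I|=n-4-2\varepsilon$ and $|K|=1+\varepsilon$. Let $\mathcal T=\mathcal T_n(I,\emptyset,K)$, and let $\mathcal B$ be obtained from $\mathcal T$ by deleting the line $z=0$. Then $\mathcal B$ has $2n+5+\varepsilon$ lines. The coordinate points have the multiplicities (4), and all other vertices are double or triple.

In $\mathcal T$, the line $z=0$ has $a_3+2=n+1-\varepsilon$ vertices. Since $\nu(I,\emptyset,K)=0$, Lemma 5.1(2) and formula (2) give
$$\chi_{\mathcal B}(n+1)=0+(n+1)-(n-\varepsilon)=1+\varepsilon=\chi_{\mathcal A}(n+1).$$
Thus $b(\mathcal B)=b(\mathcal A)$, and $W(\mathcal B)=W(\mathcal A)$ by Lemma 2.1. Finally, $\operatorname{mdr}(\mathcal B)\le\operatorname{mdr}(\mathcal T)\le n+1<n+2$, so $\mathcal B$ is not free. ∎

The first member of this series has weak combinatorics $(13;12,12,0,3)$, one of the types found by computer in [KLP].

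**Proof of Theorem A.** Corollary 3.2 gives necessity. Proposition 5.2 covers every odd $d\ge13$ and every even $d\ge18$. Proposition 4.1 covers $d=16$. ∎

## 6. Prescribed exponents and large gaps

**Lemma 6.1.** *Let $n,p,w,\nu$ be integers with*
$$1\le p\le w,\qquad 2p+w\le n+1,\qquad 0\le\nu\le \tfrac34p^2.$$
*Then there are $I,J,K\subset\mathbb Z/n$ with $|I|=|J|=p$, $|K|=w$ and $\nu(I,J,K)=\nu$.*

*Proof.* Take $I=J=\{0,\dots,p-1\}$. Define the *weight* of a residue as its number of representations $i-j$ with $i\in I$ and $j\in J$. We need $w$ residues of total weight $\nu$.

For $|k|<p$, the residue $k$ has weight $p-|k|$. The other $n-2p+1\ge w$ residues have weight zero. This settles the case $\nu=0$.

For $\nu>0$, list the positive weights in decreasing order:
$$p,\ p-1,\ p-1,\ \dots,\ 1,\ 1.$$
The first $p$ terms have sum $p^2-\lfloor p^2/4\rfloor\ge\nu$. Take the shortest initial segment with sum at least $\nu$. If its sum exceeds $\nu$, replace its last term by the smaller positive weight that makes the sum exactly $\nu$. That weight occurs later in the list.

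We have chosen at most $p\le w$ residues. Complete them to a set $K$ of size $w$ with residues of weight zero. ∎

Write $\mathcal T[n,p,w,\nu]$ for an arrangement $\mathcal T_n(I,J,K)$ given by this lemma. It has $3n+3-2p-w$ lines, and $(a_1,a_2,a_3)=(n-p,\,n-p,\,n-w)$.

**Proof of Theorem B(2).** Put $e=2d_1-d_2$, so that $\sqrt{12d_1}\le e\le d_1$. In particular $e\ge12$. Set
$$n=d_1-2,\qquad p=\Bigl\lfloor\frac{e-4}3\Bigr\rfloor,\qquad w=e-4-2p,\qquad \nu=d_2-d_1+1=d_1-e+1 .$$
Then $1\le p\le w$ and $2p+w=e-4\le n-2$. Moreover $p\ge(e-6)/3$, so
$$\frac34p^2\ge\frac{(e-6)^2}{12}=\frac{e^2}{12}-e+3\ge d_1-e+3>\nu .$$
Lemma 6.1 therefore provides both arrangements
$$\mathcal A=\mathcal T[n+1,\,p+1,\,w+1,\,0],\qquad \mathcal B=\mathcal T[n,p,w,\nu].$$
They have the same $(a_1,a_2,a_3)$, and each has $d=d_1+d_2+1\ge2(n+1)+3$ lines.

By Lemma 5.1, $\chi_{\mathcal A}(d_1)=0$ and $\operatorname{mdr}(\mathcal A)=d_1$. So $\chi_{\mathcal A}=(t-d_1)(t-d_2)$, and $\mathcal A$ is free by Lemma 2.2. Lemma 5.1 also gives
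$$\chi_{\mathcal B}(d_1-1)=\nu=\chi_{\mathcal A}(d_1-1),\qquad \operatorname{mdr}(\mathcal B)=d_1-1 .$$
Hence $W(\mathcal B)=W(\mathcal A)$ by Lemma 2.1, and $\mathcal B$ is not free.

It remains to prove the statement on ratios. Part (1) gives $d_2/d_1<2$. Conversely, a rational number $\rho\in[1,2)$ can be written as $d_2/d_1$ with $d_1$ so large that $(2-\rho)d_1\ge\sqrt{12d_1}$. ∎

**Proof of Theorem C.** For $0\le j\le g$ put
$$\mathcal B_j=\mathcal T[\,9g-j,\ 3g-j,\ 3g-j,\ j^2\,].$$
Lemma 6.1 applies, because $3(3g-j)\le 9g-j$ and $j^2\le g^2\le\frac34(3g-j)^2$.

Each $\mathcal B_j$ has $a_1=a_2=a_3=6g$ and $18g+3$ lines. By Lemma 5.1(2), $\chi_{\mathcal B_j}(9g+1-j)=j^2$, so $\chi_{\mathcal B_j}=(t-9g-1)^2$. By Lemma 2.1, all the $\mathcal B_j$ have the same weak combinatorics.

Lemma 5.1(3) gives $\operatorname{mdr}(\mathcal B_j)=9g+1-j$. By Lemma 2.2, $\mathcal B_j$ is free exactly when $j=0$. ∎

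## 7. A counterexample over the rationals

**Proof of Theorem D.** *The free arrangement.* Let $\mathcal A$ consist of the line at infinity and the sixteen lines
$$x\in\{0,1,2,3,4\},\qquad y\in\{0,1,2,3\},\qquad x+y\in\{1,3,4,5\},\qquad x-y\in\{-1,0,1\}.$$
Its vertices at infinity have multiplicities $6,5,5,4$. Its affine vertices have multiplicity at most four, and the quadruple ones are
$$(1,0),\ (0,1),\ (2,1),\ (1,2),\ (2,2),\ (3,2),\ (2,3).$$
So $(t_4,t_5,t_6)=(8,2,1)$.

To compute $b$, add the lines in the order listed. The horizontal and vertical lines contribute $20$. The lines $x+y=1,3,4,5$ meet the earlier lines in $7,5,5,6$ affine points. The lines $x-y=-1,0,1$ meet the earlier lines in $7,8,6$ affine points. Hence $b(\mathcal A)=64$ and $\chi_{\mathcal A}=(t-8)^2$.

The line $x=y$ has eight affine vertices and one at infinity, so $\mathcal A$ is free by (F3).

*The non-free arrangement.* Let $\mathcal C$ be the Catalan arrangement of type $G_2$. It consists of the line at infinity and the eighteen lines $\alpha=-1,0,1$, where $\alpha$ runs over
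$$x,\quad y,\quad x+y,\quad x-y,\quad 2x+y,\quad x+2y .$$
It has six quadruple points at infinity. It is invariant under the group of order 12 generated by $-\mathrm{id}$ and the permutations of $x,\,y,\,-x-y$. Its affine vertices form the following orbits.

| representative | $(0,0)$ | $(1,0)$ | $(1,1)$ | $(\frac13,\frac13)$ | $(\frac12,0)$ | $(\frac12,\frac12)$ | $(1,2)$ |
|---|---|---|---|---|---|---|---|
| orbit size | 1 | 6 | 6 | 6 | 6 | 6 | 12 |
| multiplicity | 6 | 5 | 3 | 3 | 2 | 2 | 2 |

The list is complete, because it accounts for $15+60+18+18+6+6+12=135=9\binom62$ pairs of non-parallel lines. By (1),
$$b(\mathcal C)=153-12-18-36-10=77,\qquad \chi_{\mathcal C}=(t-7)(t-11).$$

Consider two lines of $\mathcal C$.

* The line $H_1:x=1$ has seven affine vertices, at $y=-3,-2,-1,-\frac12,0,1,2$. The quintuple ones are $(1,0)$ and $(1,-1)$.
* The line $H_2:x-y=-1$ has seven affine vertices, at $x=-2,-1,-\frac23,-\frac12,-\frac13,0,1$. The quintuple ones are $(0,1)$ and $(-1,0)$.

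Since $v_{H_1}-1=7$, the arrangement $\mathcal C$ is free by (F3), and $\operatorname{mdr}(\mathcal C)=7$.

Let $\mathcal B=\mathcal C\setminus\{H_1,H_2\}$. The two deleted lines meet at the double point $(1,2)$, so (2) gives $b(\mathcal B)=77-7-6=64$. Four quintuple points become quadruple, two quadruple points at infinity become triple, and the origin is unchanged. So $\mathcal B$ also has $(t_4,t_5,t_6)=(8,2,1)$.

By Lemma 2.1 and the identities preceding it,
$$W(\mathcal A)=W(\mathcal B)=(17;23,10,8,2,1).$$
By (3), $\operatorname{mdr}(\mathcal B)\le7<8$, so $\mathcal B$ is not free.

All the lines are defined over $\mathbb Q$. Extension of the ground field changes neither the weak combinatorics nor the graded Betti numbers of $D_0$. So the pair is a counterexample over $\mathbb Q$, and hence over every field of characteristic zero. ∎

## References

[Abe] T. Abe, *Divisionally free arrangements of hyperplanes*, Invent. Math. 204 (2016), 317–346.

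[ACKN] T. Abe, M. Cuntz, H. Kawanoue, T. Nozawa, *Non-recursive freeness and non-rigidity*, Discrete Math. 339 (2016), 1430–1449.

[AS1] C. Anghel, R. Stan, *Terao's freeness conjecture for arrangements of 15 and 16 lines*, arXiv:2610.25868.

[AS2] C. Anghel, R. Stan, *The generic splitting type of the logarithmic bundle of an arrangement of at most sixteen lines is combinatorial*, arXiv:2610.31556.

[AS3] C. Anghel, R. Stan, *Generic splitting types and Terao's conjecture for seventeen and eighteen lines*, arXiv:2611.21506.

[G] *Counterexamples to the generalized Terao conjecture for 21 lines*, arXiv:2612.11666.

[KLP] L. Kühne, D. Luber, P. Pokora, *On the Numerical Terao's Conjecture and Ziegler pairs for line arrangements*, arXiv:2407.07070.

[MS] M. Mustață, H. Schenck, *The module of logarithmic p-forms of a locally free arrangement*, J. Algebra 241 (2001), 699–719.

[MSS] F. Monteiro, H. N. Sá Earp, T. S. R. Silva, *Foliations, free cores, and Terao's conjecture for seventeen lines*, arXiv:2611.14689.

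[MV] S. Marchesi, J. Vallès, *Triangular arrangements on the projective plane*, Épijournal Géom. Algébrique 7 (2023).

[N] *On the Numerical Terao Conjecture*, arXiv:2608.05662.

[OT] P. Orlik, H. Terao, *Arrangements of Hyperplanes*, Grundlehren Math. Wiss. 300, Springer, 1992.

[Per] J. V. Pereira, *Vector fields, invariant varieties and linear systems*, Ann. Inst. Fourier 51 (2001), 1385–1405.
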